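# Optimal synthesis in probabilistic environments from one linear program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger, Jobstmann and Singh showed how to synthesize, in polynomial time, a machine that satisfies a parity specification almost surely and maximizes an expected mean payoff. Their theorem also decides whether a finite-state machine attains the optimum, and gives finite-state ε-optimal machines. We prove all three statements from one linear program and one identity, which expresses the loss of any strategy through the slacks of the program. The optimal and ε-optimal machines come from the same construction. Finite-state optimality reduces to ordinary realizability, by turning slack into an odd priority. We assume no theorem about Markov decision processes.

## 1. The theorem, earlier proofs, and what is new

The input consists of three objects, with numbers in binary:

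- A deterministic complete parity automaton $\mathcal A$ over $\Sigma_I\times\Sigma_O$. It accepts when the least priority seen infinitely often is even.
- A deterministic complete automaton $\mathcal B$ over the same alphabet, with rewards on its transitions. It assigns to a word the lower limit of the average reward.
- A finite Markov chain with rational transition probabilities $\delta$, initial state $z_0$ and state labels $\lambda(z)\in\Sigma_I$. As in [1], distinct successors of a state have distinct labels. A run generates the input word $\lambda(z_1)\lambda(z_2)\cdots$.

A *machine* is a deterministic Mealy machine, possibly with infinitely many states. It is *correct* if $\mathcal A$ almost surely accepts its input–output word. Its *value* is the expectation of the number that $\mathcal B$ assigns to this word. It is *optimal* if it is correct and no correct machine has a larger value.

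**Theorem 1** (the main theorem of [1]).

1. One can decide in polynomial time whether a correct machine exists and, if so, construct an optimal one. It consists of a finite control and a counter.
2. One can decide in polynomial time whether a finite-state optimal machine exists and, if so, construct one.
3. If a correct machine exists, then for every $\varepsilon>0$ one can construct a correct finite-state machine whose value is within $\varepsilon$ of the optimum.

### Earlier proofs

The only proof of the whole theorem that I know is the original one [1]. It computes end components for each even priority, solves a mean-payoff problem in each, and combines the values in an auxiliary Markov decision process (MDP). Parts 1 and 3 use two separate round-by-round estimates. Part 2 uses a decomposition of the recurrent classes of a finite-memory strategy, and a further linear program for each component and even priority.

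Chatterjee and Doyen [2] use the same alternation of strategies for a threshold problem. Almagor, Kupferman and Velner [3] use a similar component-by-component scheme when parity must hold surely.

The simplest treatment I know of the optimization part is Křetínský's [4]. For specifications given by limit-deterministic Büchi automata, it uses a single flow program and time-dependent policies. Its correctness rests on the theory of multiple mean payoffs [5]. Its policies are randomized, so they are not machines in the above sense, and its theorem does not cover part 2.

Recent work on memory treats other objectives: strict mean-payoff thresholds [6], and payoffs determined by the recurring states under sure constraints [7].

### What is new

The contribution is the proof, which simplifies the argument in three ways.

- **One program.** A single linear program decides realizability, gives the value and supplies deterministic strategies. We compute no winning region and no component values. We do not invoke memoryless optimality for mean-payoff, parity or reachability objectives.
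- **One estimate for parts 1 and 3.** Two memoryless strategies alternate on a timetable fixed in advance. The loss is at most a constant times the density of the timetable. No convergence rates or adaptive round lengths are needed.
- **Part 2 by relabelling.** We change some transitions and priorities according to the slacks and run the same algorithm again. This also covers randomized finite memory.

The ingredients are classical. End components come from Courcoubetis and Yannakakis [8] and de Alfaro [9]. Our program is the multichain program studied by Hordijk and Kallenberg [10], with some constraints omitted, and we read strategies off its dual much as they do. The martingale decomposition in Lemma 4 goes back to Mandl [11]. Reducing optimality to almost-sure winning on value-preserving actions is also a known idea; see [7, 12]. The additional step here is to encode the second, long-run slack as a priority.

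### Tools

We use four textbook facts.

- **(LP)** A feasible rational linear program can be solved in polynomial time. Either it is unbounded, or one obtains optimal primal and dual solutions, and these satisfy complementary slackness [13].
- **(BC)** For events $E_k$ adapted to a filtration $(\mathcal F_k)$, almost surely $\sum_k\Pr(E_k\mid\mathcal F_{k-1})=\infty$ implies that infinitely many $E_k$ occur. This is Lévy's Borel–Cantelli lemma [14].
- **(LLN)** A martingale $(M_T)$ with uniformly bounded increments satisfies $M_T/T\to0$ almost surely [14].
- **(MC)** In a finite Markov chain, almost surely every state visited infinitely often has a positive limiting frequency [15].

## 2. The statement for MDPs

An MDP has a set $S$ of $n$ states, an initial distribution $\nu$, and finitely many actions. Each action $a$ has a source state $s(a)$, a distribution $P_a$ of the next state, a reward $r(a)$ and an integer priority $p(a)$. Every state has an action, and all data are rational. The *successors* of $a$ are the states in the support of $P_a$. For $f:S\to\mathbb R$, we write $P_af$ and $\nu f$ for the expectations of $f$.

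A strategy $\pi$ chooses actions, possibly at random and depending on the history. It generates a play $s_0a_0s_1a_1\cdots$. Let $\mathrm{Inf}$ be the set of actions played infinitely often. The strategy is *winning* if almost surely the least priority in $\mathrm{Inf}$ is even. Its value is

$$\operatorname{val}(\pi)=\mathbb E\Big[\liminf_{T\to\infty}\frac1T\sum_{t<T}r(a_t)\Big].$$

It is *optimal* if it is winning and no winning strategy has a larger value.

A *positional* strategy fixes one action at each state. A *finite-memory* strategy is implemented by a finite, possibly randomized, automaton. Under it, the triples (memory, state, action) form a finite Markov chain.

A *timetable* is a set $J\subseteq\mathbb N$ containing infinitely many disjoint intervals of $n$ consecutive integers. Its upper density is $d(J)=\limsup_T|J\cap[0,T)|/T$.

**Theorem 2.** Given an MDP, one can do the following in polynomial time.

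**(a)** Decide whether a winning strategy exists. If so, compute the supremum $v$ of the values of winning strategies, positional strategies $\sigma,\tau$, and a rational $K\ge0$ with this property. For every timetable $J$, the strategy $\pi_J$ that follows $\tau$ at times in $J$ and $\sigma$ at all other times is winning, and

$$\operatorname{val}(\pi_J)\ge v-K\,d(J).$$

In particular, $\tau=\pi_{\mathbb N}$ is a positional winning strategy.

**(b)** Decide whether a finite-memory optimal strategy exists and, if so, compute a positional optimal strategy.

**Proof of Theorem 1 from Theorem 2.** Take as states the triples $(z,q,q')$ of states of the chain, $\mathcal A$ and $\mathcal B$. Initially the automata are in their initial states and $z$ has distribution $\delta(z_0,\cdot)$.

At $(z,q,q')$ there is one action for each output letter $o$. It advances both automata on $(\lambda(z),o)$ and draws the next chain state from $\delta(z,\cdot)$. Its priority is that of $q$, and its reward is that of the transition of $\mathcal B$.

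Since successors have distinct labels, a machine can track this product state from its inputs and outputs. On impossible inputs it may act arbitrarily. Thus machines and deterministic strategies translate into each other. The translation matches correct with winning, and preserves values and finiteness of memory.

For part 1, take $J=\bigcup_k[k^2,k^2+n)$. This has density zero, and the counter just counts steps. Part 2 is (b). For part 3, take

$$J=\{t:\ t\bmod N<n\},\qquad N=\lceil n\max(1,K/\varepsilon)\rceil .$$

Then $K\,d(J)\le\varepsilon$, and it suffices to count modulo $N$. The bit length of this counter is polynomial in the input size and $\log(1/\varepsilon)$. ∎

## 3. Proof of Theorem 2

### Step 1. The actions that may recur

For a set $F$ of actions, let $G(F)$ be the graph on $S$ with an edge from the source of each $a\in F$ to each of its successors. A nonempty set $C$ of actions is an *end component* if all their sources and successors are mutually reachable in $G(C)$. These are the *states of $C$*. Call $C$ *good* if its least priority is even.

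Under any strategy, $\mathrm{Inf}$ is almost surely an end component. Indeed, by (BC) every successor of an action in $\mathrm{Inf}$ is visited infinitely often, and a tail of the play uses only actions in $\mathrm{Inf}$.

**Lemma 3.** One can compute in polynomial time a set $R$ of actions that contains every good end component and is a union of state-disjoint good end components, called *blocks*.

*Proof.* Start with all actions in $R$. For $a\in R$, let $Z_a$ be the strongly connected component of $s(a)$ in the current graph $G(R)$. As long as possible, delete an action $a$ such that

- $a$ has a successor outside $Z_a$, or
- $p(a)$ is odd and is the least priority among the actions of $R$ with source in $Z_a$.

Neither rule applies to an action of a good end component that is still contained in $R$. So all good end components survive. When neither rule applies at all, the remaining actions, grouped by $Z_a$, form good end components. ∎

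Consequently, **a winning strategy almost surely plays only actions of $R$ from some time on.**

### Step 2. The loss identity

For $g,h:S\to\mathbb R$, define two *slacks* of an action $a$ with source $s$:

$$\alpha(a)=g(s)-P_ag,\qquad \beta(a)=g(s)+h(s)-r(a)-P_ah .$$

**Lemma 4.** Suppose $\alpha\ge0$ on all actions. Then $\alpha=0$ on every end component, and every strategy $\pi$ satisfies

$$\operatorname{val}(\pi)=\nu g-\mathbb E\Big[\sum_{t\ge0}\alpha(a_t)\Big]-\mathbb E\Big[\limsup_{T\to\infty}\frac1T\sum_{t<T}\beta(a_t)\Big].\tag{1}$$

*Proof.* Let $s$ minimize $g$ among the states of an end component $C$. For each $a\in C$ with source $s$, the inequality $g(s)\ge P_ag$ forces all successors to be minimizers too. So $g$ is constant on the states of $C$, and $\alpha=0$ on $C$.

Taking $C=\mathrm{Inf}$, we see that almost surely $g(s_t)$ is eventually constant. Call its final value $g_\infty$. Since $\mathbb E\,g(s_{t+1})=\mathbb E\,g(s_t)-\mathbb E\,\alpha(a_t)$, bounded and monotone convergence give

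$$\mathbb E\,g_\infty=\nu g-\mathbb E\sum_t\alpha(a_t).$$

By the definition of $\beta$,

$$r(a_t)=g(s_t)-\beta(a_t)+\big[h(s_t)-h(s_{t+1})\big]+\big[h(s_{t+1})-P_{a_t}h\big].$$

Average over $t<T$. The first bracket telescopes, and the second is a bounded martingale difference. Using (LLN) for the second, both averages tend to zero almost surely. So the mean payoff is almost surely $g_\infty-\limsup_T\frac1T\sum_{t<T}\beta(a_t)$. Take expectations. ∎

### Step 3. The linear program

In the variables $g,h$, consider

$$\text{minimize }\nu g\quad\text{subject to}\quad\alpha(a)\ge0\ \text{ for all }a,\qquad\beta(a)\ge0\ \text{ for }a\in R.\tag{2}$$

The program is feasible: take $g\equiv\max r$ and $h\equiv0$. For a feasible pair and a winning strategy $\pi$, both subtracted terms in (1) are nonnegative, the second by Step 1. Hence

$$\min r\le\operatorname{val}(\pi)\le\nu g.\tag{3}$$

So if (2) is unbounded, there is no winning strategy.

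Otherwise, fix an optimal pair $g,h$ and put $v=\nu g$. Let $y_a\ge0$ and $x_a\ge0$ be optimal dual multipliers of the $\alpha$- and $\beta$-constraints, with $x_a=0$ for $a\notin R$. For a vector $w$ indexed by actions, write

$$\mathrm{out}_w(s)=\sum_{a:\,s(a)=s}w_a,\qquad \mathrm{in}_w(s)=\sum_aw_aP_a(s).$$

The dual equations, for the variables $h$ and $g$ respectively, are

$$\mathrm{out}_x=\mathrm{in}_x,\qquad \mathrm{out}_x+\mathrm{out}_y=\nu+\mathrm{in}_y.\tag{4}$$

Call $a$ an *$x$-action* if $x_a>0$, and a *$y$-action* if $y_a>0$. By complementary slackness, $x$-actions have $\beta=0$ and $y$-actions have $\alpha=0$.

Define three sets of states:

- $X$ consists of the sources of the $x$-actions.
- $D\supseteq X$ consists of the states of the blocks that contain an $x$-action.
- $U$ consists of the states with no path to $D$ along $y$-actions. In particular, $U\cap D=\emptyset$.

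By the first equation in (4), **all successors of $x$-actions lie in $X$.**

Sum the second equation over $U$. There $\mathrm{out}_x=0$, and a $y$-action with source in $U$ has all its successors in $U$. The contributions of these actions cancel, leaving

$$0=\nu(U)+\sum_{a:\,s(a)\notin U}y_aP_a(U).$$

Therefore **the play starts outside $U$, and no $y$-action leads into $U$ from outside.**

### Step 4. Proof of (a)

To *head for* a set of states using $F$ means to choose, at each state outside the set, an action of $F$ with a successor closer to the set in $G(F)$. From any state with a path to the set, this reaches it within $n-1$ steps with probability at least $\eta^n$. Here $\eta$ is the least positive transition probability.

In each block $C$, fix an action $e_C$ of least priority. Define $\sigma$ and $\tau$ as follows.

- Outside $D\cup U$, both head for $D$ using $y$-actions. On $U$ they are arbitrary.
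- In a block $C$ within $D$, the strategy $\sigma$ heads for $X$ using $C$, and plays an $x$-action at each state of $X$.
- In the same block, $\tau$ heads for the source of $e_C$ using $C$, and plays $e_C$ there.

Let $J$ be a timetable.

*The strategy $\pi_J$ is winning.* By Step 3 the play avoids $U$. So until it reaches $D$, it always has probability at least $\eta^n$ of doing so in the next $n$ steps. Hence it almost surely reaches $D$. From then on it plays only actions of one block $C$.

In each later interval of $n$ consecutive times in $J$, it plays $e_C$ with conditional probability at least $\eta^n$. By (BC), almost surely $e_C\in\mathrm{Inf}\subseteq C$. The least priority in $\mathrm{Inf}$ is then $p(e_C)$, which is even.

*The value of $\pi_J$.* Every action played is a $y$-action or lies in a block, so it has $\alpha=0$.

Identity (1) holds for any choice of $h$. We change $h$ on $D\setminus X$ only, so that the new slack $\tilde\beta$ satisfies

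$$\tilde\beta(\sigma(s))=0\qquad\text{for all }s\in D.\tag{5}$$

For $s\in X$ this holds whatever the change, because $\sigma(s)$ is an $x$-action and its successors lie in $X$. For $s\in D\setminus X$, (5) is a linear system in the new values of $h$. Its matrix is $I-Q$, where $Q$ is the transition matrix of $\sigma$ restricted to $D\setminus X$. Since $\sigma$ heads for $X$, we have $Q^k\to0$. So $I-Q$ is invertible and the system has a solution.

Put $K=\max_a|\tilde\beta(a)|$. Once the play is in $D$, (5) gives $\tilde\beta(a_t)=0$ for all $t\notin J$. Applying (1) with the new $h$ yields

$$\operatorname{val}(\pi_J)\ge v-K\,d(J).$$

Timetables of density zero exist, so by (3) the number $v$ is the largest value of a winning strategy.

The computation consists of Lemma 3, one linear program, graph searches and one linear system. It therefore takes polynomial time. ∎

### Step 5. Proof of (b)

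If no strategy is winning, answer no. Otherwise let $\alpha,\beta$ be the slacks of the optimal pair from Step 3. Consider this property of a strategy:

> $(*)$ Almost surely, the parity condition holds, $\alpha(a_t)=0$ for all $t$, and $\beta(a_t)=0$ for all large $t$.

By (1), a strategy with $(*)$ has value $v$, so it is optimal.

Conversely, let $\pi$ be a finite-memory optimal strategy. The two random variables subtracted in (1) are almost surely nonnegative. Since $\operatorname{val}(\pi)=v$, both vanish almost surely. The first gives $\alpha(a_t)=0$ for all $t$. By (MC), the second equals $\sum_{a\in\mathrm{Inf}}f_a\beta(a)$, where the limiting frequencies $f_a$ are positive. As $\mathrm{Inf}\subseteq R$, every term is nonnegative, so $\beta=0$ on $\mathrm{Inf}$. Thus $\pi$ has $(*)$.

Now modify the MDP:

- Redirect every action with $\alpha>0$ to a new state whose only action is a loop of odd priority.
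- Give every action with $\beta\ne0$ an odd priority smaller than all the original priorities.

Property $(*)$ says exactly that the strategy is winning in the modified MDP. Apply (a) to that MDP. If it has no winning strategy, the original MDP has no finite-memory optimal strategy. Otherwise (a) returns a positional winning strategy. This strategy has $(*)$, so it is optimal in the original MDP. ∎

This completes the proofs of Theorems 1 and 2.

## 4. Remarks

**The counter is needed.** Take one state with two loops: $a$ has reward 1 and priority 1, and $b$ has reward 0 and priority 0. Then $v=1$, $\beta(a)=0$ and $\beta(b)=1$. The modified MDP of Step 5 has only odd priorities, so no finite-memory strategy is optimal.

A deterministic winning strategy with $m$ memory states is eventually periodic, with period at most $m$ and with $b$ in each period. Its value is at most $1-1/m$. Here $n=K=1$, so our modulus $N=\lceil1/\varepsilon\rceil$ is the smallest possible memory size.

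**Step 5 also repairs a test.** In the April 2011 report version of [1], an end component is tested for a memoryless optimum as follows. One forbids the priorities below an even $d$, adds the frequency of priority $d$ to the reward objective, and accepts if the optimum exceeds the mean-payoff value.

As printed there, this test can accept wrongly. Take a state with a loop of reward 2 and priority 1. Add a two-step cycle through that state, with rewards 2 and 1 and both priorities 0. The value is 2, and for $d=0$ the modified objective reaches $3/2+1>2$. Yet a finite-memory winning strategy uses the cycle with positive frequency, so it earns less than 2. This remark concerns only that version of the test, and the theorem itself stands.

## References

1. K. Chatterjee, T. A. Henzinger, B. Jobstmann, R. Singh. Measuring and synthesizing systems in probabilistic environments. CAV 2010; *J. ACM* 62(1), article 9, 2015. Comparisons above refer to the report of April 14, 2011, arXiv:1004.0739.
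2. K. Chatterjee, L. Doyen. Energy and mean-payoff parity Markov decision processes. MFCS 2011. arXiv:1104.2909.
3. S. Almagor, O. Kupferman, Y. Velner. Minimizing expected cost under hard Boolean constraints, with applications to quantitative synthesis. CONCUR 2016. arXiv:1604.07064.
4. J. Křetínský. LTL-constrained steady-state policy synthesis. IJCAI 2021. arXiv:2105.14894.
5. K. Chatterjee, Z. Křetínská, J. Křetínský. Unifying two views on multiple mean-payoff objectives in Markov decision processes. *Logical Methods in Computer Science* 13(2), 2017. arXiv:1502.00611.
6. M. Dantam, R. Mayr. Mean-payoff-parity and lifting strategies from MDPs to 2-player stochastic games. CONCUR 2026. arXiv:2606.19324.
7. T. Yamauchi, K. Tei. Attaining optimal values under sure constraints. arXiv:2611.09244, 2026.
8. C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. *J. ACM* 42(4), 1995.
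9. L. de Alfaro. *Formal Verification of Probabilistic Systems.* PhD thesis, Stanford University, 1997.
10. A. Hordijk, L. C. M. Kallenberg. Linear programming and Markov decision chains. *Management Science* 25(4), 1979.
11. P. Mandl. Estimation and control in Markov chains. *Advances in Applied Probability* 6, 1974.
12. S. Kiefer, R. Mayr, M. Shirmohammadi, D. Wojtczak. Parity objectives in countable MDPs. LICS 2017. arXiv:1704.04490.
13. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
14. D. Williams. *Probability with Martingales.* Cambridge University Press, 1991.
15. J. R. Norris. *Markov Chains.* Cambridge University Press, 1997.
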